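\documentclass{article}
\usepackage{amsmath, amssymb, latexsym}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\eps{\varepsilon}
\def\E{{\rm E}}
\def\tr{\mathop{\rm tr}}
\def\op{{\rm op}}

\begin{document}

\title{Exact minimax power and adaptation in the colour blind problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We test the equality of $k$ distributions when each group of observations contains one value from every distribution, but the labels are not seen. Dumitrescu and Khmaladze found, for $k=2$, the best linear statistic against an alternative with a prescribed direction. We allow all tests and an unknown direction, and find the exact limit of the minimax power over Sobolev classes, for every $k\ge2$ and every smoothness $s>0$. The limit is attained by distribution-free rank tests built from cycles, and it reaches one at an explicit finite threshold. Above this threshold a single rank test is consistent for all Sobolev classes, so that adaptation costs nothing in either the rate or the constant.
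\end{abstract}

\noindent {\em AMS classification}: Primary 62G10; Secondary 62G20, 62C20

\noindent {\em Keywords:} Adaptive test, cycle statistics, minimax power, rank test, unordered observations.

\section{Introduction}
\label{introduction}
Suppose that balls arrive in $n$ groups, and that each group holds one ball of each of $k\ge2$ colours. The diameter $X_{ia}$ of the ball of colour $a$ in group $i$ has a continuous distribution $P_a$, and all diameters are independent. The hypothesis that colour has no bearing on size is
$$H_0:\ P_1=\dots=P_k,$$
where the common distribution is unknown. An observer who sees the colours faces the usual $k$-sample problem. A colour blind observer records only the unordered sets $\{X_{i1},\dots,X_{ik}\}$. Data of this kind, with $k=2$, come from measurements on homologous chromosomes and from blinded trials.

How much power can this observer achieve, knowing neither the common distribution nor the way in which $H_0$ fails?

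We answer this question for alternatives which lie in a Sobolev ball of smoothness $s$ and radius $C$, at a distance at least $\rho$ from $H_0$. The answer depends on the number
\begin{equation}\label{lambda}
\lambda=\frac{k}{(k-1)^3}\cdot\frac{2(2s+1)}{(4s+1)^{1+1/(2s)}}\; n\,C^{-1/s}\rho^{4+1/s}.
\end{equation}
Let $\Phi$ be the standard normal distribution function and $\Phi(z_\alpha)=1-\alpha$. Theorem \ref{main} shows that the best power which a test of level $\alpha$ can guarantee converges to
\begin{equation}\label{beta}
\beta(\lambda)=\begin{cases}\Phi(\sqrt{V}-z_\alpha),&\lambda<1,\\ 1,&\lambda\ge1,\end{cases}
\qquad\text{where}\quad V=-\frac{(k-1)^2}{2}\log(1-\lambda),
\end{equation}
and that rank tests attain this limit. Theorem \ref{adapt} shows that $s$ and $C$ need not be known if $\lambda>1$, while for $\lambda<1$ ignorance of them leaves only trivial power. For pairs we also settle the boundary $\lambda=1$, where adaptation is impossible. The boundary case of adaptation with $k\ge3$ is left open.
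\vskip 0.3cm

Unordered pairs from normal populations were studied in \cite{Hin73} and, more recently, in \cite{CLQY21}. For parametric families, a locally most powerful rank test and the rate $n^{-1/4}$ were obtained in \cite{ParKhm82}. Tests for Lehmann alternatives and for exponential tilts were given in \cite{DaPh88} and \cite{LiQ11}, and estimation of the marginals was considered in \cite{DuHa21}.

The closest work is that of Dumitrescu and Khmaladze \cite{DuKh19}. They introduced an empirical process for unordered pairs and found, among its linear functionals, the most powerful one against alternatives approaching $H_0$ at the rate $n^{-1/4}$ from a given direction. That functional depends on the direction. We recover their result, for all $k$ and among all tests, in Proposition \ref{linear}. Example \ref{example} shows that linear statistics are no longer optimal when the direction is unknown. We are not aware of an earlier minimax result for the colour blind problem over nonparametric classes, even for the rate.

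For a signal in Gaussian white noise, the critical distance $n^{-2s/(4s+1)}$ was found by Ingster \cite{Ing82} and the exact power by Ermakov \cite{Erm90}. Our weights, and the function of $s$ in \eqref{lambda}, come from Ermakov's extremal problem. In that model the limiting power is below one at every finite multiple of the critical distance, and adaptation to $s$ costs a power of $\log\log n$, see \cite{Spo96} and \cite{JiNu12}. In our problem the critical distance is the square root, $n^{-s/(4s+1)}$, and neither of these two features persists.

The use of cycles together with a second moment bound is taken from the theory of random graphs and spiked matrices \cite{Jan95, MNS15, BaMa18}. Power envelopes with a logarithm as in \eqref{beta} appear in \cite{OMH13}, and sub-Gaussian and conditioning arguments for the second moment appear in \cite{PWBM18}. Those results concern a given prior distribution of the spike. Here the power must be controlled at every point of a nonparametric class, with an unknown null distribution, and we prove all the limit theorems for cycles that we use.
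\vskip 0.3cm

Section \ref{justify} describes the likelihood and explains informally why cycles arise. Section \ref{cycles} defines the cycle statistics and finds their asymptotic behaviour. Section \ref{tests} derives the optimal tests, first for a prescribed direction and then for a Sobolev class. Section \ref{unknown} deals with unknown smoothness.

\section{Possibilities for optimal testing}
\label{justify}
Put $Q=(P_1+\dots+P_k)/k$. Since $P_a\le kQ$, the variable $Q(X_{ia})$ has a density $1+h_a$ on $[0,1]$, where
\begin{equation}\label{h}
h_a\ge-1,\qquad \int_0^1h_a(x)\,dx=0,\qquad h_1+\dots+h_k=0 .
\end{equation}
Conversely, any continuous $Q$ and any $h=(h_1,\dots,h_k)$ satisfying \eqref{h} determine $P_1,\dots,P_k$, and $H_0$ becomes $h=0$. A {\em rank test} uses only the ranks of the $kn$ diameters, unordered within groups. Its size and power do not depend on $Q$. A test which is allowed to know $Q$ can apply it to the data. In both cases we may assume that $Q$ is uniform on $[0,1]$, and we do so from now on.

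Let $\phi_0=1$ and $\phi_j(x)=\sqrt2\cos(\pi jx)$ for $j\ge1$. With $\langle\cdot,\cdot\rangle$ denoting the inner product of $L^2[0,1]$, write
$$\theta_{aj}=\langle h_a,\phi_j\rangle,\qquad \vartheta_j=\frac1k\sum_{a=1}^k\theta_{aj}^2,\qquad \|h\|^2=\sum_{j\ge1}\vartheta_j .$$
If the balls of a group are listed in random order, their diameters have the density
$$p_h(x_1,\dots,x_k)=\frac1{k!}\sum_{\pi}\prod_{a=1}^k[1+h_{\pi(a)}(x_a)],$$
where $\pi$ runs over all permutations. By \eqref{h} the terms of first degree in $h$ cancel, and the terms of second degree add up to
$$\varphi_h(x_1,\dots,x_k)=-\frac1{k(k-1)}\sum_{b<b'}\sum_{a}h_a(x_b)h_a(x_{b'}).$$
For two alternatives $h$ and $h'$, the matrix $A_{ab}=\langle h_a,h'_b\rangle$ has zero row and column sums. Therefore, with $\|A\|_F$ denoting the Frobenius norm,
\begin{equation}\label{overlap}
\int p_hp_{h'}=\frac1{k!}\sum_\pi\prod_a[1+A_{a\pi(a)}]=1+\frac{\|A\|_F^2}{2k(k-1)}+O(\|A\|_F^3),
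\end{equation}
and there is no remainder if $k=2$.

For pairs, $p_h(x,y)=1-h_1(x)h_1(y)$. Informally, the matrix of empirical Fourier coefficients of $1-p_h$ is then the rank one matrix $(\theta_{1i}\theta_{1j})$ plus noise of order $n^{-1/2}$. A weighted trace of this matrix is a linear statistic which reacts to all smooth directions at once. However, the traces of its powers react too, and they carry further information. This suggests sums over closed routes through the groups, to which we now turn.

\section{Rank scores. The cycle statistics}
\label{cycles}
Below, $n$ is large and $c$ denotes positive constants which do not depend on $n$ or $h$.

We set aside the first $m=\lceil n/\log n\rceil$ groups as a pilot sample and put $N=n-m$. Let $\hat Q$ be the empirical distribution of the $km$ pilot diameters. Given an integer $M=o(n/\log^2n)$, define
$$\tau(x)=\frac{b-1/2}{M},\quad\text{where } b=\min\{M,\,1+\lfloor M\hat Q(x)\rfloor\},$$
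and let $Y_{ia}=\tau(X_{ia})$ for $i>m$. These scores depend only on the ranks. The level sets of $\tau$ are intervals $I_1,\dots,I_M$.

For any interval $I\subset[0,1]$ and any $h$, the count $km\hat Q(I)$ is a sum of independent indicators with mean $km|I|$. Apply Bernstein's inequality to the intervals with endpoints in $n^{-1}\mathbb Z$ and use monotonicity. This shows that, with probability at least $1-1/n$,
$$|\hat Q(I)-|I||\le c\left(\sqrt{|I|\log n/m}+\log n/m\right)\quad\text{for all intervals } I.$$
We then call the pilot sample {\em regular}. In this section we condition on a regular pilot sample, and all estimates are uniform in it. Since $\hat Q(I_b)=1/M+O(1/m)$, we have
\begin{equation}\label{cells}
\bigl|M|I_b|-1\bigr|\le\eps=c\sqrt{M/n}\,\log n,\qquad b=1,\dots,M.
\end{equation}
Let $\nu$ be the uniform distribution on the $M$ possible scores. The functions $\phi_0,\dots,\phi_{M-1}$ are orthonormal in $L^2(\nu)$. For $u\in L^2[0,1]$, let $\bar u$ take the value $M\int_{I_b}u$ at the $b$-th score, so that $\|\bar u\|_\nu^2\le(1+\eps)\|u\|^2$. The $Y_{ia}$ are independent, with $\nu$-densities $1+g_a\le2k$, where
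\begin{equation}\label{g}
g_a=\eta+\bar h_a,\qquad \eta=\bar 1-1,\qquad |\eta|\le\eps .
\end{equation}
The norms $\|g_a\|_\nu$ and $\|\bar h_a\|_\nu$ are at most $\gamma=c(\eps+\|h\|)$.

\begin{definition}\label{def}
Call $(s,D)$ admissible if $1/\log n\le s\le\log n$ and $e^{\sqrt{\log n}}\le D\le ne^{-\sqrt{\log n}}$. For such a pair, let $M=\lceil D\log n\rceil$, $f_s(x)=(1-x^{2s})_+$ and
$$K(x,y)=\sum_{j\ge1}w_j\phi_j(x)\phi_j(y),\qquad w_j=\frac{f_s(j/D)}{[\sum_{i\ge1}f_s(i/D)^2]^{1/2}} .$$
The cycle statistic of length $\ell\ge1$ is
$$W_\ell=\frac{(-1)^\ell}{\sqrt{2\ell}\,[Nk(k-1)]^{\ell/2}}\sum_{i_1,\dots,i_\ell}\ \sum_{a_1\ne b_1,\dots,a_\ell\ne b_\ell}\ \prod_{r=1}^\ell K(Y_{i_rb_r},Y_{i_{r+1}a_{r+1}}),$$
where $i_1,\dots,i_\ell>m$ are distinct and the subscript $r+1$ is read cyclically.
\end{definition}
The inner sum is symmetric in the balls of each group, so a colour blind observer can compute $W_\ell$. As an operator on $L^2(\nu)$, the kernel satisfies
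\begin{equation}\label{K}
K1=0,\quad \|K\|_{\rm HS}=1,\quad \int K(x,y)^2d\nu(y)\le2,\quad \|K\|_\infty\le2\sqrt D,\quad \|K\|_\op\le\frac{c\log n}{\sqrt D}.
\end{equation}
The last bound holds because $f_s\ge c/\log n$ on $[0,1/2]$. Define a $k\times k$ matrix $\Lambda$ and shifts $\mu_\ell$ by
$$\Lambda_{ab}=\sqrt{\frac{N}{k(k-1)}}\,\langle\bar h_a,K\bar h_b\rangle_\nu,\qquad \mu_\ell=\frac{\tr\Lambda^\ell}{\sqrt{2\ell}} .$$
This matrix is non-negative definite and, by \eqref{h}, has rank at most $k-1$. Put $\ell^*=\lceil(\log\log n)^2\rceil$.

\begin{prop}\label{moments} The following hold uniformly in admissible $(s,D)$ and in $h$.

{\rm (i)} $\E W_1=\mu_1+O(\log^{5/2}n)$ and ${\rm Var}\,W_1\le c$.

{\rm (ii)} Suppose that
\begin{equation}\label{moderate}
\|h\|^2\le\sqrt{D/n}\,\log^4n .
\end{equation}
Let $Z_1,Z_2,\dots$ be independent standard normal variables. For fixed $q$ and any $\ell_1,\dots,\ell_q\le\ell^*$,
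$$\E\prod_{t=1}^q(W_{\ell_t}-\mu_{\ell_t})=\E\prod_{t=1}^qZ_{\ell_t}+O\bigl(e^{-\sqrt{\log n}/6}\bigr).$$
\end{prop}
{\bf Proof.} Since $K1=0$, two different balls of colours $a$ and $b$ give $K$ the expected value $\Gamma_{ab}=\langle g_a,Kg_b\rangle_\nu$. Put $\Lambda'=\sqrt{N/(k(k-1))}\,(I-{\bf 11}^\top)\Gamma$ and $\mu'_\ell=\tr(\Lambda')^\ell/\sqrt{2\ell}$. From \eqref{g}, \eqref{K} and $\sum_a\bar h_a=0$ we get
\begin{equation}\label{LL}
\|\Lambda'-\Lambda\|_F\le c\sqrt n\,\|K\|_\op\,\eps\gamma\le c\gamma\log^{5/2}n .
\end{equation}
The statistic $W_1$ is a normalised sum of independent terms with bounded second moments, and its mean is $\mu_1'$. As $\gamma\le c$, this proves (i).

For (ii), put $\delta=e^{-\sqrt{\log n}/5}$ and $\kappa=\log^6n$. Under \eqref{moderate},
$$\max\{\gamma,\ \|K\|_\op,\ \|K\|_\infty/\sqrt N\}\le\delta,\qquad \sqrt N\,\|K\|_\op\gamma^2\le\kappa .$$
Call a quantity {\em negligible} if it is at most $\delta\exp\{O((\log\log n)^3)\}$ in absolute value. With $L=\ell_1+\dots+\ell_q$, multiplication by $(c\kappa L)^L$ preserves negligibility.

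A term of $W_\ell$ is a closed route which visits $\ell$ different groups, entering group $i_r$ at ball $a_r$ and leaving it at ball $b_r$. A term of $\prod_tW_{\ell_t}$ consists of $q$ routes with $L$ visits in all. Its {\em pattern} records the colours and which visits go to the same group. There are at most $(k^2L)^L$ patterns. A pattern with $p$ groups is shared by $N^p(1-O(L^2/N))$ terms, all with the same expected value.

Form the multigraph whose vertices are the balls used and whose edges are the $L$ factors $K$. It has no loops, and it has $v\ge2p$ vertices. For a connected component $H$ with $v_H$ vertices and $e_H$ edges, let
$$u(H)=N^{(v_H-e_H)/2}\ \E\prod_{\text{edges of }H}K .$$
Apart from a sign, the normalising constants and the factor $1-O(L^2/N)$, the pattern contributes
\begin{equation}\label{pattern}
N^{p-v/2}\prod_Hu(H).
\end{equation}
If $H$ is a single edge, then $|u(H)|\le\kappa$. If $H$ consists of two vertices joined by a double edge, then $u(H)=1+O(\gamma)$ by \eqref{K}. We claim that every other component satisfies
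\begin{equation}\label{other}
|u(H)|\le c^{e_H}\kappa\delta .
\end{equation}
To see this, we integrate out hanging branches one leaf at a time. By \eqref{K}, each step multiplies the supremum norm by at most $c$, whether the edge carries $K$ or $|K|$. An original leaf with an edge $K$ produces the function $Kg_a$, which is bounded by $\sqrt2\gamma$. There are three cases.

If $H$ is a tree with at least three vertices, keep a path of $r\ge2$ edges between two leaves and integrate out the rest. The expected value becomes $\langle g_a,KF_1K\cdots F_{r-1}Kg_b\rangle_\nu$, where the $F_i$ are multiplications by functions with $\prod\|F_i\|_\infty\le c^{e_H}$. Hence $|u(H)|\le c^{e_H}\sqrt N\gamma^2\|K\|_\op^2$.

If $e_H=v_H$, then $H$ has one cycle, of length $r\ge2$, and
$$|u(H)|=|\tr(KF_1\cdots KF_r)|\le\|K\|_{\rm HS}^2\|K\|_\op^{r-2}\prod\|F_i\|_\infty .$$
Unless $H$ is a double edge, either $r\ge3$ or there is a leaf. Either way we gain a factor $\delta$.

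If $e_H>v_H$, keep a connected spanning subgraph with $v_H$ edges and bound the other edges by $\|K\|_\infty$. The preceding computation for the kernel $|K|$, whose Hilbert--Schmidt norm is also one, gives $|u(H)|\le c^{e_H}(\|K\|_\infty/\sqrt N)^{e_H-v_H}$. This proves \eqref{other}.

By \eqref{pattern} and \eqref{other}, a pattern is negligible unless $v=2p$ and all its components are single or double edges. In the remaining patterns we may replace $1-O(L^2/N)$, and $u(H)$ for every double edge, by one. In such a pattern each group contains exactly two vertices, and the degree of both is the number of visits to that group. Edges join vertices of equal degree, so a route either shares no group with other routes or shares all its groups.

A route of the first kind contributes $\mu'_\ell$ after summation over its colours. For a route of the second kind, the double edges force one other route to pass through the same balls in the same cyclic order or in the reverse order. The two routes therefore have the same length $\ell$. They have $2\ell$ alignments and $[k(k-1)]^\ell$ colourings, which cancel their normalising constants. By Wick's formula, $\E\prod_tW_{\ell_t}$ thus differs negligibly from $\E\prod_t(Z_{\ell_t}+\mu'_{\ell_t})$.

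Finally, $\|\Lambda\|_F$ and $\|\Lambda'\|_F$ are at most $c\kappa$, so $\mu'_\ell-\mu_\ell$ is negligible by \eqref{LL}. Expanding the centred product gives (ii). \hfill $\Box$

\subsection{Description of smooth alternatives}
Fix $s,C,\lambda>0$ and let $\rho=\rho_n$ be the solution of \eqref{lambda}. The class of alternatives is
$$\mathcal A_n(s,C,\lambda)=\Bigl\{h\text{ satisfying \eqref{h}}:\ \sum_{j\ge1}j^{2s}\vartheta_j\le C^2,\ \ \|h\|\ge\rho\Bigr\}.$$
Smoothness is thus measured on the quantile scale, and nothing but continuity is required of $Q$. The class shrinks as $\lambda$ increases. We associate with it the dimension $D$ defined by
\begin{equation}\label{D}
D^{2s}=\frac{(4s+1)C^2}{\rho^2},\qquad\text{so that}\qquad \lambda=\frac{nk}{(k-1)^3}\cdot\frac{2(2s+1)}{4s+1}\cdot\frac{\rho^4}{D}.
\end{equation}
Then $D^{4s+1}$ equals $nC^4$ times a function of $k,s,\lambda$, and $\rho^2\asymp\sqrt{D/n}$. In particular, $(s,D)$ is admissible for large $n$. We shall use the integrals
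\begin{equation}\label{integrals}
\int_0^1f_s=\frac{2s}{2s+1},\quad \int_0^1x^{2s}f_s=\frac{2s}{(2s+1)(4s+1)},\quad \int_0^1f_s^2=\frac{8s^2}{(2s+1)(4s+1)} .
\end{equation}
The next result shows that passing to rank scores does not reduce the shifts, however small $s$ is.

\begin{prop}\label{shift} Let $K$ be built from $(s',D')$, where $s'\to s$ and $D'/D\to1$. Then, uniformly in $h$,
\begin{equation}\label{Lambda}
\Lambda_{ab}=\sqrt{\frac n{k(k-1)}}\sum_{j\ge1}w_j\theta_{aj}\theta_{bj}+o(\|h\|^2/\rho^2).
\end{equation}
Moreover, with a term $o(1)$ which is uniform in $\ell$ and in $h\in\mathcal A_n(s,C,\lambda)$,
\begin{equation}\label{mu}
\mu_\ell\ge\frac{k-1}{\sqrt{2\ell}}\left[(1-o(1))\sqrt\lambda\,\frac{\|h\|^2}{\rho^2}\right]^\ell .
\end{equation}
\end{prop}
{\bf Proof.} For a continuous function $f$ which vanishes on $[1,\infty)$, put
$$K_f(x,y)=\sum_{j\ge0}f(j/D')\phi_j(x)\phi_j(y),\qquad \Delta_f(x,y)=K_f(\tau(x),\tau(y))-K_f(x,y).$$
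The term $j=0$ cancels in $\Delta_f$, and the denominator of $w_j$ is of order $\sqrt D$. So \eqref{Lambda} will follow if $\|\Delta_f\|_\op\to0$ on $L^2[0,1]$ for $f=f_{s'}$. The quadratic form of $K_f(\tau(x),\tau(y))$ at $u$ equals $\langle\bar u,K_f\bar u\rangle_\nu$, which gives $\|\Delta_f\|_\op\le3\|f\|_\infty$. Since $f_{s'}\to f_s$ uniformly, it suffices by approximation to treat a fixed even function $f\in C^\infty(\mathbb R)$ supported in $[-1,1]$.

For such $f$, let $F(z)=\frac12\int f(x)e^{i\pi xz}dx$. Poisson's summation formula gives
$$K_f(x,y)=\sum_{y'\in\pm y+2\mathbb Z}D'F(D'(x-y')).$$
Extend $\tau$ to the real line by $\tau(\pm y+2p)=\pm\tau(y)+2p$ for $0<y<1$ and $p\in\mathbb Z$. Extend in the same way the piecewise linear function which maps each $I_b$ onto $[(b-1)/M,b/M]$. The latter extension is continuous and lies within $1/(2M)$ of $\tau$, and by \eqref{cells} its slopes are within $2\eps$ of one. Hence $D'[\tau(x)-\tau(y')]$ differs from $z=D'(x-y')$ by at most $2\eps|z|+D'/M$. Since $F'$ decreases rapidly,
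$$\sup_x\int_0^1|\Delta_f(x,y)|\,dy\le c\,(\eps+D'/M)\int_{\mathbb R}\frac{dz}{1+z^2}\to0 .$$
Schur's test now proves \eqref{Lambda}.

For $h\in\mathcal A_n(s,C,\lambda)$, the inequality $f_s(x)\ge1-x^{2s}$ and \eqref{D} give
$$\sum_jf_s(j/D)\vartheta_j\ge\|h\|^2-\frac{\rho^2}{4s+1}\ge\frac{4s}{4s+1}\|h\|^2 .$$
Replacing $(s,D)$ by $(s',D')$ changes the left side by $o(\|h\|^2)$. Together with \eqref{D}, \eqref{integrals} and \eqref{Lambda}, this yields $\tr\Lambda\ge(1-o(1))(k-1)\sqrt\lambda\,\|h\|^2/\rho^2$. As $\Lambda$ is non-negative definite with rank at most $k-1$, we have $\tr\Lambda^\ell\ge(k-1)[\tr\Lambda/(k-1)]^\ell$, and \eqref{mu} follows. \hfill $\Box$

\section{Test statistics}
\label{tests}
Fix a level $0<\alpha<1$. A statistic of the ranks has a known null distribution. When we reject for its large values, we use the exact critical value and randomise at ties.

\subsection{Linear statistics}
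We first treat a prescribed direction. For $k=2$, the number $T$ below is the signal to noise ratio $\|u_1\times u_1\|$ of \cite{DuKh19}. A locally most powerful rank test for pairs already appears in \cite{ParKhm82}.

\begin{prop}\label{linear} Let $h_a=n^{-1/4}u_{an}$, where $u_{an}\to u_a$ in $L^2[0,1]$ and $u=(u_1,\dots,u_k)\ne0$. Put $T=\|\varphi_u\|$. No test of level $\alpha$ has power greater than $\Phi(T-z_\alpha)+o(1)$, even if $Q$ is known, and a rank test attains this bound.
\end{prop}
{\bf Proof.} We have $\sqrt n(p_h-1)\to\varphi_u$ in $L^2$, and hence $\sqrt n(\sqrt{p_h}-1)\to\varphi_u/2$ in $L^2$. By \cite[Lemma 3.10.11]{vdVW96}, this implies that the logarithm of the likelihood ratio converges under $H_0$ to $N(-T^2/2,T^2)$. The bound follows from the Neyman--Pearson lemma and Le Cam's third lemma.

Now fix a large $M$, let $u^M$ be obtained by averaging $u$ over $M$ equal subintervals, and consider $N^{-1/2}\sum_{i>m}\varphi_{u^M}(Y_{i1},\dots,Y_{ik})$. Given a regular pilot sample, the summands are independent and bounded, and $g_a=\eta+n^{-1/4}(u_a^M+o(1))$ with $\eta=O(n^{-1/2}\log n)$. The variance of the statistic tends to $\|\varphi_{u^M}\|^2$. Its mean is
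$$-\frac{\sqrt N}{k(k-1)}\sum_{b<b'}\sum_a\langle u^M_a,g_b\rangle_\nu\langle u_a^M,g_{b'}\rangle_\nu ,$$
which tends to $\|\varphi_{u^M}\|^2$ under the alternative, and to zero under $H_0$, where $g_a=\eta$. The limiting power is therefore $\Phi(\|\varphi_{u^M}\|-z_\alpha)$. It remains to let $M\to\infty$ slowly enough. \hfill $\Box$

\subsection{Optimal statistics for an unknown direction}
We begin by constructing a least favourable prior. The estimates below are uniform for $(s,C)$ in a compact subset of $(0,\infty)^2$. Let $D_0=D-c_0$ and
$$v_j=\rho^2\frac{f_s(j/D_0)}{\sum_{i\ge1}f_s(i/D_0)},\qquad t_n=\frac{nk}{(k-1)^3}.$$
The Riemann sums for \eqref{integrals} have errors $O(1/D)$, since the integrands have bounded variation. So, if the constant $c_0$ is large enough,
\begin{equation}\label{v}
\sum_jv_j=\rho^2,\qquad \sum_jj^{2s}v_j\le C^2,\qquad t_n\|v\|^2=\lambda+O(1/D),
\end{equation}
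where $\|v\|^2=\sum_jv_j^2$. The weights built from $(s,D_0)$ are $w_j=v_j/\|v\|$.

Let $e_1,\dots,e_k$ be the unit vectors in $\mathbb R^{k-1}$ which form a regular simplex. They satisfy $\sum_ae_a=0$ and $\sum_ae_ae_a^\top=\frac k{k-1}I$. Take $\xi_1,\xi_2,\dots$ independent and uniform on $\{-1,1\}^{k-1}$ and put
$$h_a=\sum_{j\ge1}\sqrt{v_j}\,(e_a^\top\xi_j)\,\phi_j .$$
Then $\vartheta_j=v_j$. Consider the event
$$\mathcal E=\Bigl\{\max_a\|h_a\|_\infty\le1,\quad \Bigl\|\sum_jw_j^2\xi_j\xi_j^\top-I\Bigr\|_\op\le D^{-1/4}\Bigr\}.$$
Its probability tends to one. Indeed, $P(|h_a(x)|>1/2)\le2e^{-1/(16\rho^2)}$ by Hoeffding's inequality, and $\|h_a'\|_\infty\le cn^{3/2}$, so a union bound over $n^2$ points gives the first condition. The second follows from Chebyshev's inequality and $\sum_jw_j^4=O(1/D)$. On $\mathcal E$ we have $h\in\mathcal A_n(s,C,\lambda)$. The prior is the law of $h$ given $\mathcal E$, and $L_{s,C}$ denotes the likelihood ratio $\prod_ip_h(X_{i1},\dots,X_{ik})$ averaged over it.

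\begin{prop}\label{second} If $\lambda<1$, then $\E_0L_{s,C}^2\le e^V+o(1)$. For any $\lambda$ and any fixed $(s,C)$ and $(s',C')$ with $s\ne s'$, we have $\E_0L_{s,C}L_{s',C'}\le1+o(1)$.
\end{prop}
{\bf Proof.} Draw $h$ and $h'$ independently, with primes referring to $(s',C')$, and put $R=\sum_j\sqrt{v_jv'_j}\,\xi_j\xi_j'^\top$. In \eqref{overlap} we have $A_{ab}=e_a^\top Re_b$, so that $\|A\|_F=\frac k{k-1}\|R\|_F\le k\rho\rho'\to0$. Therefore
\begin{equation}\label{LLprime}
\E_0L_{s,C}L_{s',C'}\le\frac1{P(\mathcal E)}\,\E\Bigl[\exp\bigl\{(1+o(1))\,t_n\|R\|_F^2/2\bigr\}\Bigm|\mathcal E'\Bigr],
\end{equation}
and the term $o(1)$ is absent if $k=2$.

Fix $\xi'$ and let $\sigma^2=\|\sum_jv_jv_j'\xi_j'\xi_j'^\top\|_\op$. For any square matrix $G$ of order $k-1$, the inequality $\cosh x\le e^{x^2/2}$ gives
$$\E_\xi\exp\tr(G^\top R)\le\exp\Bigl\{\frac12\sum_jv_jv'_j|G\xi'_j|^2\Bigr\}\le\exp\{\sigma^2\|G\|_F^2/2\}.$$
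Averaging over $G$ with independent $N(0,t)$ entries, we obtain
\begin{equation}\label{subg}
\E_\xi\exp\{t\|R\|_F^2/2\}\le(1-t\sigma^2)^{-(k-1)^2/2}\qquad\text{if } t\sigma^2<1 .
\end{equation}
If the two parameter points coincide, then $t_n\sigma^2\to\lambda$ on $\mathcal E'$ by \eqref{v}, which proves the first claim. If $s>s'$, say, then $D/D'\to0$ and
$$t_n\sigma^2\le cn\sum_jv_jv'_j\le cn\rho^2\rho'^2/D'\le c\sqrt{D/D'}\to0,$$
which proves the second. \hfill $\Box$

\begin{theorem}\label{main} Let $k\ge2$ and $s,C,\lambda>0$, and let $\beta(\lambda)$ be given by \eqref{beta}. Then
$$\lim_{n\to\infty}\ \sup_\psi\ \inf_{h\in\mathcal A_n(s,C,\lambda)}\E_h\psi=\beta(\lambda),$$
whether the supremum is taken over all tests of level $\alpha$ with $Q$ known, or only over rank tests of level $\alpha$.

For $\lambda<1$, the limit is attained by the rank test which rejects for large values of
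$$T_n=\sum_{\ell\le\ell^*}c_\ell W_\ell,\qquad c_\ell\propto\frac{\lambda^{\ell/2}}{\sqrt\ell},\qquad \sum_{\ell\le\ell^*}c_\ell^2=1,$$
with the convention that $T_n=+\infty$ if $W_1>\log^3n$. Here the $W_\ell$ are built from $(s,D)$, with $D$ as in \eqref{D}.
\end{theorem}
{\bf Proof.} The classes shrink as $\lambda$ increases, and $\beta(\lambda)\to1$ as $\lambda\uparrow1$. It is therefore enough to consider $\lambda<1$. Put $\mu^0_\ell=(k-1)\lambda^{\ell/2}/\sqrt{2\ell}$, so that $\sum_{\ell\ge1}(\mu^0_\ell)^2=V$ and $c_\ell\to\mu_\ell^0/\sqrt V$.

First we find the power of $T_n$. Under $H_0$ we have $\Lambda=0$, so Proposition \ref{moments} and the method of moments show that $T_n$ is asymptotically standard normal. Its critical value thus tends to $z_\alpha$. Take any sequence of alternatives from $\mathcal A_n(s,C,\lambda)$. Along a subsequence, \eqref{moderate} either always fails or always holds. If it fails, then $\mu_1\ge c\log^4n$ by \eqref{mu}, and Proposition \ref{moments}(i) gives $P(W_1>\log^3n)\to1$. If it holds, then $\sum c_\ell(W_\ell-\mu_\ell)$ is asymptotically standard normal by Proposition \ref{moments}(ii), while \eqref{mu} and Fatou's lemma give $\liminf\sum c_\ell\mu_\ell\ge\sqrt V$. In both cases the power is at least $\beta(\lambda)-o(1)$.

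Next we bound the power of an arbitrary test, by the method of \cite{Jan95}. Fix $r$ and let $W=(W_1,\dots,W_r)$ be built from $(s,D_0)$. By \eqref{Lambda} and \eqref{v}, uniformly over the support of the prior,
$$\Lambda_{ab}=\sqrt{\frac n{k(k-1)}}\,\|v\|\;e_a^\top\Bigl(\sum_jw_j^2\xi_j\xi_j^\top\Bigr)e_b+o(1)\to\sqrt\lambda\,\frac{k-1}k\,e_a^\top e_b .$$
The limit is $\sqrt\lambda$ times a projection of rank $k-1$, so $\mu_\ell\to\mu_\ell^0$. By Proposition \ref{moments}(ii), $W$ converges in distribution to $Z=(Z_1,\dots,Z_r)$ under $H_0$, and to $Z+\mu^0$ under the mixture, where $\mu^0=(\mu_1^0,\dots,\mu_r^0)$.

Put $V_r=|\mu^0|^2$, $G(z)=\exp(z^\top\mu^0-V_r/2)$ and $G_b=\min\{G,b\}$. Then $\E G(Z)^2=e^{V_r}$, and Proposition \ref{second} gives
\begin{align*}
\limsup_n\E_0[L_{s,C}-G_b(W)]^2&\le e^V-2\E[G(Z)G_b(Z)]+\E G_b(Z)^2\\
&=e^V-e^{V_r}+\E[G(Z)-G_b(Z)]^2 .
\end{align*}
For any test $\psi$ of level $\alpha$ and any $y>0$,
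$$\inf_{h\in\mathcal A_n(s,C,\lambda)}\E_h\psi\le\E_0\psi L_{s,C}\le y\alpha+\E_0[G_b(W)-y]_++\bigl(\E_0[L_{s,C}-G_b(W)]^2\bigr)^{1/2}.$$
Choose $y=\exp(z_\alpha\sqrt{V_r}-V_r/2)$, let $n\to\infty$ and then let $b\to\infty$. The bound becomes $\Phi(\sqrt{V_r}-z_\alpha)+(e^V-e^{V_r})^{1/2}$, which tends to $\beta(\lambda)$ as $r\to\infty$. \hfill $\Box$

\begin{example}\label{example}
{\rm Let $k=2$ and $s=1$. Then $\lambda=12\cdot5^{-3/2}n\rho^5/C$, so the threshold $\lambda=1$ is at $\rho\approx0.986\,(C/n)^{1/5}$.

To compare with linear statistics, take any symmetric function $\varphi$ with mean zero, norm one and Fourier coefficients $\varphi_{ij}$. Under $H_0$ the statistic $n^{-1/2}\sum_i\varphi(X_{i1},X_{i2})$ has unit variance, and under $h$ its shift is $-\sqrt n\langle\varphi,h_1\times h_1\rangle$. Before conditioning on $\mathcal E$, the mean square of this shift under the prior is
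$$n\Bigl[\Bigl(\sum_j\varphi_{jj}v_j\Bigr)^2+2\sum_{i\ne j}\varphi_{ij}^2v_iv_j\Bigr]\le n\|v\|^2\to\frac\lambda2,$$
because $2\max_jv_j^2\le\|v\|^2$ for large $n$. Every linear statistic therefore has signal to noise ratio at most $\sqrt{\lambda/2}+o(1)$ at some alternative in the class, and this is strictly less than $\sqrt V$ for $\lambda<1$. At $\lambda=1$ and $\alpha=0.05$, the ratio $\sqrt{1/2}$ corresponds to a Gaussian power of $0.17$, whereas the optimal limiting power is one.
}
\end{example}

\section{Tests for unknown smoothness}
\label{unknown}
The statistic $T_n$ depends on $s$ and $C$. However, for $\lambda>1$ the shift \eqref{mu} grows exponentially with $\ell$, and this outweighs the cost of trying many kernels.

Let $\mathcal G$ be the set of admissible pairs $(s,D)$ for which $s$ and $\log D$ are integer multiples of $1/\log n$. It has at most $\log^4n$ elements. Let $\psi_n^*$ be the rank test which rejects $H_0$ if
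$$\max\{W_1,W_{\ell^*}\}>\log^3n\qquad\text{for some }(s,D)\in\mathcal G .$$
This test depends only on $n$ and $k$.

\begin{theorem}\label{adapt}
{\rm (i)} The size of $\psi_n^*$ tends to zero and, for all $s,C>0$ and $\lambda>1$,
$$\lim_{n\to\infty}\ \inf_{h\in\mathcal A_n(s,C,\lambda)}\E_h\psi_n^*=1 .$$

{\rm (ii)} Suppose that $\lambda<1$, or that $\lambda=1$ and $k=2$. For any sequence of tests $\psi_n$ of level $\alpha$, even with $Q$ known,
$$\liminf_{n\to\infty}\ \inf_{h\in\mathcal A_n(s,C,\lambda)}\E_h\psi_n\le\alpha\qquad\text{for Lebesgue almost all }(s,C).$$
\end{theorem}
{\bf Proof.} (i) Under $H_0$, given a regular pilot sample, each of the statistics involved has second moment $1+o(1)$ by Proposition \ref{moments}(ii). The size is therefore at most $1/n+O(\log^4n/\log^6n)$.

Given $(s,C,\lambda)$, choose $(s',D')\in\mathcal G$ with $s'\to s$ and $D'/D\to1$. If \eqref{moderate} fails for $D'$, then $W_1>\log^3n$ with probability tending to one, as in the proof of Theorem \ref{main}. Otherwise $\E(W_{\ell^*}-\mu_{\ell^*})^2=1+o(1)$, while \eqref{mu} gives $\mu_{\ell^*}\ge\lambda^{\ell^*/4}/\sqrt{2\ell^*}$. This exceeds every power of $\log n$, and Chebyshev's inequality completes the proof of (i).

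(ii) Let $B$ be a measurable set of positive measure inside a compact rectangle of $(0,\infty)^2$. We show below that the functions
$$\Xi_n(s,C,s',C')=\E_0L_{s,C}L_{s',C'}$$
are uniformly integrable on $B\times B$. By Proposition \ref{second}, $\limsup\Xi_n\le1$ almost everywhere. It follows that the average $\bar L$ of $L_{s,C}$ over $B$ satisfies $\E_0(\bar L-1)^2\to0$, and so $\E_0\psi_n\bar L\le\alpha+o(1)$. By Fatou's lemma, the average of $\liminf\E_0\psi_nL_{s,C}$ over $B$ is at most $\alpha$. Since $B$ is arbitrary, this implies (ii).

For $\lambda<1$, the functions $\Xi_n$ are bounded, by Proposition \ref{second} and the Cauchy--Schwarz inequality.

Now let $\lambda=1$ and $k=2$, so that $R$ is a scalar, $t_n=2n$ and $\sigma^2=\sum_jv_jv'_j$. Let $\omega$ be the cosine of the angle between $f_s(\cdot/D)$ and $f_{s'}(\cdot/D')$ in $L^2(0,\infty)$, and put $d^2=(s-s')^2+\log^2(D/D')$. Then
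\begin{equation}\label{angle}
2n\sigma^2=\omega+O(1/\min\{D,D'\}),\qquad 1-\omega\ge c\min\{1,d^2\}.
\end{equation}
The first relation follows from \eqref{v} and the error bound for Riemann sums of monotone functions. For the second, consider the map which sends $(s,y)$ to the unit vector in $L^2(0,\infty)$ proportional to $f_s(e^{-y}\,\cdot)$. It is injective and continuously differentiable. Its two partial derivatives are linearly independent, because $1$, $x^{2s}$ and $x^{2s}\log x$ are so on $(0,1)$. Also, $\omega$ depends on $D$ and $D'$ only through $\log(D/D')$, and it tends to zero as this logarithm tends to $\pm\infty$. The bound follows by compactness.

If $d\ge1/2$, then \eqref{LLprime}, \eqref{subg} and \eqref{angle} give $\Xi_n\le c$. If $0<d<1/2$, then $D\asymp D'$ and $\omega\ge c$. So we can choose a constant $c_1$ such that $t=2n(1-c_1/D)$ satisfies $t\sigma^2\le\omega$. Since $nR^2\le n\rho^2\rho'^2\le cD$, replacing $2n$ by $t$ in \eqref{LLprime} costs only a bounded factor, and \eqref{subg} gives $\Xi_n\le c(1-\omega)^{-1/2}$. In all cases, therefore,
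$$\Xi_n\le c\,(1+1/d).$$
The map $(s,C)\mapsto(s,\log D)$ is injective, and its Jacobian $4/[(4s+1)C]$ does not depend on $n$. As $d^{-3/2}$ is locally integrable in the plane, the functions $\Xi_n$ are bounded in $L^{3/2}(B\times B)$, and hence uniformly integrable. \hfill $\Box$\\

For pairs, Theorems \ref{main} and \ref{adapt} give a complete description: uniformly consistent tests exist if and only if $\lambda\ge1$, and one test can be uniformly consistent on each Sobolev class if and only if $\lambda>1$. For $k\ge3$ the bound on $\Xi_n$ above does not apply, and we do not know whether adaptation is possible at $\lambda=1$.

Finally, a small change, in the spirit of colour coding \cite{AYZ95}, makes the statistics computable in polynomial time. Restrict the sum in Definition \ref{def} to indices which are distinct modulo $J=\lceil e^{\sqrt{\log n}}\rceil$. In the proof of Proposition \ref{moments}, this only replaces the factor $1-O(L^2/N)$ by $1-O(L^2/J)$, and the difference is negligible, so both theorems hold for the modified statistics. Each $W_\ell$ with $\ell\le\ell^*$ is then a sum of at most $J^{\ell^*}=n^{o(1)}$ traces of products of $\ell$ matrices of order at most $D$, each matrix being a sum over one residue class.

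\begin{thebibliography}{99}

\bibitem{AYZ95} Alon, N., Yuster, R. and Zwick, U. (1995). Color-coding. {\em J. ACM} {\bf 42}, 844--856.

\bibitem{BaMa18} Banerjee, D. and Ma, Z. (2018). Asymptotic normality and analysis of variance of log-likelihood ratios in spiked random matrix models. arXiv:1804.00567.

\bibitem{CLQY21} Chen, J., Li, P., Qin, J. and Yu, T. (2021). Test for homogeneity with unordered paired observations. {\em Electron. J. Statist.} {\bf 15}, 1661--1694.

\bibitem{DaPh88} Davies, P. and Phillips, A. J. (1988). Nonparametric tests of population differences and estimation of the probability of misidentification with unidentified paired data. {\em Biometrika} {\bf 75}, 753--760.

\bibitem{DuHa21} Dumitrescu, L. and Harcourt, D. (2021). Nonparametric estimation of marginal distributions for unordered pairs. arXiv:2104.11371.

\bibitem{DuKh19} Dumitrescu, L. and Khmaladze, E. V. (2019). Asymptotic hypotheses testing for the colour blind problem. {\em Electron. J. Statist.} {\bf 13}, 4573--4595. arXiv:1806.05137.

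\bibitem{Erm90} Ermakov, M. S. (1990). Minimax detection of a signal in a Gaussian white noise. {\em Theory Probab. Appl.} {\bf 35}, 667--679.

\bibitem{Hin73} Hinkley, D. V. (1973). Two-sample tests with unordered pairs. {\em J. Roy. Statist. Soc. Ser. B} {\bf 35}, 337--346.

\bibitem{Ing82} Ingster, Yu. I. (1982). Minimax nonparametric detection of signals in white Gaussian noise. {\em Problems Inform. Transmission} {\bf 18}, 130--140.

\bibitem{Jan95} Janson, S. (1995). Random regular graphs: asymptotic distributions and contiguity. {\em Combin. Probab. Comput.} {\bf 4}, 369--405.

\bibitem{JiNu12} Ji, P. and Nussbaum, M. (2012). Sharp adaptive nonparametric testing for Sobolev ellipsoids. arXiv:1210.8162.

\bibitem{LiQ11} Li, P. and Qin, J. (2011). A new nuisance-parameter elimination method with application to the unordered homologous chromosome pairs problem. {\em J. Amer. Statist. Assoc.} {\bf 106}, 1476--1484.

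\bibitem{MNS15} Mossel, E., Neeman, J. and Sly, A. (2015). Reconstruction and estimation in the planted partition model. {\em Probab. Theory Related Fields} {\bf 162}, 431--461.

\bibitem{OMH13} Onatski, A., Moreira, M. J. and Hallin, M. (2013). Asymptotic power of sphericity tests for high-dimensional data. {\em Ann. Statist.} {\bf 41}, 1204--1231.

\bibitem{ParKhm82} Parsadanishvili, E. G. and Khmaladze, E. V. (1982). On the testing of statistical hypothesis for the unidentifiable objects. {\em Theory Probab. Appl.} {\bf 27}, 175--182.

\bibitem{PWBM18} Perry, A., Wein, A. S., Bandeira, A. S. and Moitra, A. (2018). Optimality and sub-optimality of PCA I: Spiked random matrix models. {\em Ann. Statist.} {\bf 46}, 2416--2451.

\bibitem{Spo96} Spokoiny, V. G. (1996). Adaptive hypothesis testing using wavelets. {\em Ann. Statist.} {\bf 24}, 2477--2498.

\bibitem{vdVW96} van der Vaart, A. W. and Wellner, J. A. (1996). {\em Weak Convergence and Empirical Processes}. Springer, New York.

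\end{thebibliography}

\end{document}
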